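\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\Lf}{\mathscr{L}_f}
\newcommand{\SA}{\Sigma_{\mathbf{A}}^{+}}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[A volume proof of the trace formula]{A volume proof of the trace formula and the spectral representation of Ruelle zeta functions for super-continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given of Nakagawa's theorems on transfer operators and Ruelle zeta functions of super-continuous functions.
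We count eigenvalues by comparing volumes in a finite-dimensional space, and obtain the trace formula as a limit of the trace formula for matrices.
Neither operator ideals nor essential spectral radii are needed.
The argument also halves the threshold for the summability exponent of the eigenvalues, and the new threshold is optimal on every full shift.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an $N\times N$ zero-one matrix $\mathbf{A}$, $N\ge2$, some power of which has only positive entries.
Let $\sigma$ be the left shift on the compact space
\[
\SA=\{\omega=(\omega_k)_{k\ge0}:\omega_k\in\{1,\dots,N\},\ \mathbf{A}(\omega_k\omega_{k+1})=1\text{ for all }k\ge0\}.
\]
For $\phi:\SA\to\C$ and $k\ge0$, put
\[
\var_k(\phi)=\sup\{|\phi(\omega)-\phi(\omega')|:\omega_j=\omega'_j\text{ for }0\le j<k\}.
\]
The functions with $\var_k(\phi)^{1/k}\to0$ are called \emph{super-continuous} (see \cite{Nakagawa,QS}), and they form a vector space $V$.
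It contains the spaces $L_n=\{\phi:\var_n(\phi)=0\}$ of \emph{locally constant} functions.
The dimension $N_n$ of $L_n$ is the number of words of length $n$ occurring in $\SA$, so the topological entropy of $\sigma$ is $h=\lim_{n\to\infty}n^{-1}\log N_n$.

The \emph{transfer operator} of $f\in V$ acts on $V$ by
\[
(\Lf\phi)(\omega)=\sum_{i:\,\mathbf{A}(i\omega_0)=1}e^{f(i\omega)}\phi(i\omega).
\]
By the multiplicity of an eigenvalue we always mean the dimension of its generalized eigenspace.
For locally constant $f$, the non-zero eigenvalues of $\Lf$ are those of a finite matrix \cite[Section 3]{Pollicott}.
For general $f\in V$, Nakagawa \cite{Nakagawa} replaced this matrix by a compact operator, as follows.
Choose a sequence such that
\begin{equation}
\label{eq:theta}
\theta_1\ge\theta_2\ge\cdots\ge0,\qquad\theta_k\to0,\qquad\var_k(f)\le\theta_k^k\quad(k\ge1);
\end{equation}
one choice is $\theta_k=\sup_{j\ge k}\var_j(f)^{1/j}$.
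Let $\mcB$ consist of those $\phi\in V$ for which some $C\ge0$ satisfies $\var_k(\phi)\le C\theta_{k+1}^k$ for all $k\ge0$, where $0^0=1$.
With $C(\phi)$ the least such constant, $\mcB$ is complete in the norm $\|\phi\|_{\mcB}=\|\phi\|_\infty+C(\phi)$.

The purpose of this paper is to give simpler proofs of the two main results of \cite{Nakagawa}.
The first of them reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Nakagawa}}]
\label{thm:compact}
Suppose that $f\in V$ and that \eqref{eq:theta} holds.
\begin{itemize}
\item[(i)] $\Lf$ restricts to a compact operator on $\mcB$.
\item[(ii)] The non-zero spectrum of this restriction is the set of non-zero eigenvalues of $\Lf:V\to V$, and each of them has the same multiplicity on $\mcB$ as on $V$.
\end{itemize}
\end{theorem}

We may therefore list the non-zero eigenvalues of $\Lf:V\to V$, with multiplicity and by non-increasing modulus, as $\lambda_1(f),\lambda_2(f),\dots$; a finite list is continued by zeros.
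The second result compares them with the \emph{Ruelle zeta function}, defined for small $|z|$ by
\[
\zeta_f(z)=\exp\Bigg(\sum_{q=1}^\infty\frac{z^q}{q}Z_q(f)\Bigg),\qquad Z_q(f)=\sum_{\omega\in\Per_q}e^{S_qf(\omega)}.
\]
Here $\Per_q=\{\omega\in\SA:\sigma^q\omega=\omega\}$ and $S_qf=\sum_{j=0}^{q-1}f\circ\sigma^j$.
Its model is a classical statement.

\begin{thm}[{see \cite[Section 3]{Pollicott}}]
\label{thm:classical}
For locally constant $f$, the function $\zeta_f(z)^{-1}$ is the polynomial $\prod_j(1-z\lambda_j(f))$.
\end{thm}

For every $f\in V$, work of Haydn \cite{Haydn} shows that $\zeta_f^{-1}$ is entire and that its zeros are the reciprocals of the non-zero eigenvalues.
This does not by itself give a product formula, and we shall not use it.
Indeed, a construction of J\'ez\'equel \cite{Jezequel1} yields $f\in V$ with $\sum_j|\lambda_j(f)|=\infty$; see \cite[Appendix A]{Nakagawa}.
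Following \cite{Nakagawa}, we therefore assume that, for some $r\in(0,1)$,
\begin{equation}
\label{eq:decay}
\var_k(f)^{1/k}=O(r^k)\quad\text{as }k\to\infty.
\end{equation}
Write $E(z,k)=(1-z)\exp(\sum_{q=1}^kz^q/q)$ for the Weierstrass factors.

\begin{theorem}
\label{thm:trace}
Suppose that $f\in V$ satisfies \eqref{eq:decay} and that $p>0$ satisfies
\begin{equation}
\label{eq:p}
r^{4p}e^{h}<1.
\end{equation}
\begin{itemize}
\item[(i)] The series $\sum_j|\lambda_j(f)|^p$ converges.
\item[(ii)] For every integer $q\ge p$,
\begin{equation}
\label{eq:trace}
\sum_{j=1}^\infty\lambda_j(f)^q=Z_q(f).
\end{equation}
\item[(iii)] Let $k_0\ge0$ be the least integer such that \eqref{eq:trace} holds, with absolute convergence, for all $q>k_0$.
Then $\zeta_f^{-1}$ has the entire extension
\begin{equation}
\label{eq:product}
\zeta_f(z)^{-1}=\exp\Bigg(-\sum_{q=1}^{k_0}\frac{z^q}{q}Z_q(f)\Bigg)\prod_{j=1}^\infty E(z\lambda_j(f),k_0),
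\end{equation}
the product being locally uniformly convergent on $\C$.
\end{itemize}
\end{theorem}

When $p\le1$ we get $k_0=0$, and \eqref{eq:product} takes the form of Theorem \ref{thm:classical}.
In \cite[Theorem 1.2]{Nakagawa} the same conclusions are proved under the stronger hypothesis $r^{2p}e^h<1$.
The constant $4$ in \eqref{eq:p} cannot be increased (Proposition \ref{prop:sharp}).

The only earlier proofs of which we are aware are those of \cite{Nakagawa}.
There, Theorem \ref{thm:compact} (ii) is derived from Pollicott's theorem on the essential spectral radius \cite{Pollicott} and a comparison lemma of Baladi and Tsujii \cite{BT}.
For the trace formula, the approximation numbers of the powers of $\Lf$ are estimated, as is the dependence of $\Lf$ on $f$.
Two theorems on operator ideals \cite{Pietsch} are then applied: the Weyl inequality in Banach spaces, and the continuity of the spectral trace on operators with summable approximation numbers.
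For a related analysis of expanding circle maps by singular values, see \cite{Jezequel2}.

None of these tools is used below.
Theorem \ref{thm:compact} (ii) follows by iterating the Lasota--Yorke inequality.
For Theorem \ref{thm:trace}, we count the eigenvalues above a given size using a H\"older norm adapted to that size.
The Lasota--Yorke inequality covers the image of the unit ball by few small balls, and a comparison of volumes bounds the number of eigenvalues.
The same count holds for our finite-rank approximations of $\Lf$, so their traces converge to the sum of the eigenvalues.

Several ingredients are borrowed.
The volume comparison is the one by which Carl and Triebel \cite{CT} bound eigenvalues in terms of entropy numbers; Hansmann \cite{Hansmann} uses entropy numbers to count eigenvalues of non-compact operators.
Hennion \cite{Hennion} derived coverings from Lasota--Yorke inequalities in order to bound essential spectral radii.
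Lemma \ref{lem:approx} is a variant of \cite[Lemma 3.6]{Nakagawa}, and the plan of passing to the limit from locally constant functions is also taken from \cite{Nakagawa}.
The step from \eqref{eq:trace} to \eqref{eq:product} is the usual one, as in \cite{Jezequel1,Nakagawa}.

Section \ref{sec:prelim} collects elementary facts, and Section \ref{sec:estimates} contains the two estimates that we need.
Theorems \ref{thm:compact} and \ref{thm:trace} are proved in Sections \ref{sec:compact} and \ref{sec:trace}.
Appendix \ref{app:sharp}, on which these proofs do not depend, treats optimality.

\section{Preliminaries}
\label{sec:prelim}

From spectral theory we use two textbook facts about a compact operator $T$ on a complex Banach space; see \cite[Chapter III, \S6.7 and Chapter IV, \S\S3.4--3.5]{Kato}.
\begin{itemize}
\item[(I)] For each $\epsilon>0$, the spectrum of $T$ in $\{|\lambda|\ge\epsilon\}$ consists of finitely many eigenvalues of finite multiplicity.
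\item[(II)] Suppose that compact operators $T_n$ tend to $T$ in norm and that $T$ has no eigenvalue of modulus $\epsilon>0$.
Then, for large $n$, the operators $T_n$ and $T$ have equally many eigenvalues in $\{|\lambda|\ge\epsilon\}$, counted with multiplicity.
Suitably numbered, those of $T_n$ converge to those of $T$.
\end{itemize}

Fix $f\in V$ and put $b=Ne^{\max\Re f}$.
We recall the Lasota--Yorke inequality.

\begin{lemma}
\label{lem:LY}
For $\phi\in V$ we have $\|\Lf\phi\|_\infty\le b\|\phi\|_\infty$ and
\[
\var_k(\Lf\phi)\le b\big(\var_{k+1}(\phi)+\var_{k+1}(f)\|\phi\|_\infty\big),\qquad k\ge1.
\]
\end{lemma}
\begin{proof}
The first bound is clear.
If $\omega,\omega'$ share their first $k\ge1$ symbols, then the sums defining $\Lf\phi$ at $\omega$ and $\omega'$ run over the same $i$, and $i\omega,i\omega'$ share their first $k+1$ symbols.
Subtract term by term and use $|e^z-e^w|\le e^{\max(\Re z,\Re w)}|z-w|$.
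\end{proof}

For a word $u$, let $[u]$ be the set of points of $\SA$ beginning with $u$.
Call $u$ \emph{admissible} if $[u]\neq\emptyset$, and in that case choose a point $x_u\in[u]$.
Let $\omega|n$ denote the first $n$ symbols of $\omega$.
For $n\ge1$, define $P_n,T_n:V\to L_n$ by
\[
(P_n\phi)(\omega)=\phi(x_{\omega|n}),\qquad T_n=P_n\Lf.
\]
Directly from the definition,
\begin{equation}
\label{eq:P}
\|P_n\phi\|_\infty\le\|\phi\|_\infty,\quad\var_k(P_n\phi)\le\var_k(\phi),\quad\|\phi-P_n\phi\|_\infty\le\var_n(\phi).
\end{equation}
The next lemma is the familiar computation behind Theorem \ref{thm:classical}.

\begin{lemma}
\label{lem:matrix}
For each integer $q\ge1$, we have $\tr\big((T_n|_{L_n})^q\big)\to Z_q(f)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
In the basis of indicator functions $1_{[u]}$, the matrix of $T_n|_{L_n}$ is the weighted adjacency matrix of a graph on the admissible words $u$ of length $n$: whenever $iu$ is admissible, an edge of weight $e^{f(ix_u)}$ leads from $u$ to $(iu)|n$.
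The closed paths of length $q$ correspond bijectively to the points $\omega\in\Per_q$, the path of $\omega$ having the vertices $(\sigma^j\omega)|n$ for $j=q,\dots,1,0$.
Its weight is $e^{S_qf_n(\omega)}$, where $f_n(\omega)=f(\omega_0x_{(\sigma\omega)|n})$.
So the trace equals $Z_q(f_n)$, and $\|f_n-f\|_\infty\le\var_{n+1}(f)\to0$.
\end{proof}

\section{Two estimates for the proofs of the theorems}
\label{sec:estimates}

The first estimate concerns approximation on $\mcB$.

\begin{lemma}
\label{lem:approx}
Assume \eqref{eq:theta}.
Then $\Lf$ is a bounded operator on $\mcB$.
If $\theta_{n+1}\le1$, then so is $T_n$, and $\|\Lf-T_n\|_{\mcB\to\mcB}\le3b\theta_{n+1}$.
\end{lemma}
\begin{proof}
Let $\|\phi\|_{\mcB}\le1$ and $\psi=\Lf\phi$.
Lemma \ref{lem:LY} gives $\|\psi\|_\infty\le b$ and $\var_k(\psi)\le b\theta_{k+1}^{k+1}$ for $k\ge1$, which proves the first assertion.
By \eqref{eq:P}, the function $\chi=\psi-P_n\psi$ satisfies $\|\chi\|_\infty\le b\theta_{n+1}^{n+1}\le b\theta_{n+1}$.
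Moreover,
\begin{align*}
\var_k(\chi)&=\var_k(\psi)\le b\theta_{n+1}\theta_{k+1}^k&&(k\ge n),\\
\var_k(\chi)&\le2b\theta_{n+1}^{n+1}\le2b\theta_{n+1}\theta_{k+1}^k&&(0\le k<n).
\end{align*}
Thus $\chi=(\Lf-T_n)\phi$ lies in $\mcB$ and has norm at most $3b\theta_{n+1}$.
\end{proof}

The second estimate takes the place of the theory of operator ideals.

\begin{lemma}
\label{lem:count}
Assume that $\var_k(f)\le Ks^{k^2}$ for all $k\ge1$, where $K\ge1$ and $0<s<1$.
Let $T$ be one of the operators $\Lf,T_1,T_2,\dots$, and let $m\ge1$ be an integer.
If $Y\subset V$ is a finite-dimensional $T$-invariant subspace and all eigenvalues of $T|_Y$ have modulus at least $10bKs^{4m}$, then
\[
\dim Y\le N_m\log_2\big(4s^{-4m^2}\big).
\]
\end{lemma}
\begin{proof}
Put $\delta=s^{4m}$ and $\eta=bK\delta$, and give $V$ the norm
\[
\|\phi\|=\max\Big\{\|\phi\|_\infty,\ \sup_{k\ge1}\delta^{-k}\var_k(\phi)\Big\}.
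\]
Since $k^2\ge4m(k-m)$, we have $\var_k(f)\le K\delta^{k-m}$.
Hence, by Lemma \ref{lem:LY} and \eqref{eq:P}, both $\|T\phi\|_\infty$ and $\delta^{-k}\var_k(T\phi)$, $k\ge1$, are at most $b\delta\|\phi\|+bK\delta^{1-m}\|\phi\|_\infty$.
Inserting $\|\phi\|_\infty\le\delta^m\|\phi\|+\|P_m\phi\|_\infty$, we obtain
\begin{equation}
\label{eq:key}
\|T\phi\|\le\eta\big(2\|\phi\|+\delta^{-m}\|P_m\phi\|_\infty\big),\qquad\phi\in V.
\end{equation}

Let $U=\{\phi\in Y:\|\phi\|\le1\}$ and $J=\lceil3\delta^{-m}\rceil\le4s^{-4m^2}$.
Partition the square $[-1,1]^2\subset\C$ into $J^2$ equal squares; each has diameter at most $\delta^m$.
Classify the functions $\phi\in U$ by recording, for each of the $N_m$ admissible words $u$ of length $m$, the square that contains $\phi(x_u)$.
Two functions $\phi,\psi$ in the same class satisfy $\|\phi-\psi\|\le2$ and $\|P_m(\phi-\psi)\|_\infty\le\delta^m$, so $\|T\phi-T\psi\|\le5\eta$ by \eqref{eq:key}.
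Therefore $T(U)$ is covered by at most $J^{2N_m}$ translates of $5\eta U$.

Let $d=\dim Y$, and compare Lebesgue measures in $Y\cong\R^{2d}$:
\[
(10\eta)^{2d}\le|\det(T|_Y)|^2=\frac{\vol T(U)}{\vol U}\le J^{2N_m}(5\eta)^{2d}.
\]
This gives $2^d\le J^{N_m}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:compact}}
\label{sec:compact}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
(i) By Lemma \ref{lem:approx}, $\Lf$ is the norm limit on $\mcB$ of the finite-rank operators $T_n$.

(ii) Let $\lambda\ne0$ and $\phi\in V$, and suppose that $(\lambda-\Lf)\phi\in\mcB$.
We claim that $\phi\in\mcB$.
Write $\lambda\phi=(\lambda-\Lf)\phi+\Lf\phi$.
By Lemma \ref{lem:LY} and the bound $\var_{k+1}(f)\le\theta_1\theta_{k+1}^k$, there is $c>0$ such that
\[
\var_k(\phi)\le c\,\theta_{k+1}^k+c\var_{k+1}(\phi),\qquad k\ge1.
\]
We iterate this inequality.
The remainder $c^j\var_{k+j}(\phi)$ tends to $0$ as $j\to\infty$ because $\phi\in V$, and so
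\[
\var_k(\phi)\le\sum_{j=0}^\infty c^{j+1}\theta_{k+j+1}^{k+j}\le\theta_{k+1}^k\sum_{j=0}^\infty c^{j+1}\theta_{j+1}^j.
\]
The last series converges since $\theta_j\to0$.
As $\var_0(\phi)<\infty$, the claim follows.

By induction on $j$, the claim shows that $\mcB$ contains the kernel of $(\lambda-\Lf)^j:V\to V$ for every $j\ge1$.
Thus $\lambda$ has the same generalized eigenspace in $V$ as in $\mcB$.
Together with (i) and (I), this proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}
\label{sec:trace}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Choose $s\in(r,1)$ with $s^{4p}e^h<1$.
By \eqref{eq:decay}, there is $K\ge1$ such that $\var_k(f)\le Ks^{k^2}$ for all $k\ge1$.
Define $\mcB$ by means of $\theta_k=Ks^k$.
Since $T_n(V)\subset L_n\subset\mcB$, the non-zero eigenvalues of $T_n$ and their multiplicities are the same on $V$, on $\mcB$ and on $L_n$.

Let $T\in\{\Lf,T_1,T_2,\dots\}$, and let $\Lambda(T)$ be the list of its non-zero eigenvalues, with multiplicity.
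Put $\rho_m=10bKs^{4m}$.
The generalized eigenspaces of $T$ with $|\lambda|\ge\rho_m$ span a finite-dimensional space; for $T=\Lf$ this follows from Theorem \ref{thm:compact} and (I).
By Lemma \ref{lem:count}, its dimension is at most $Cm^2N_m$, where $C$ depends only on $s$.
Grouping the eigenvalues into the annuli $\rho_{m+1}\le|\lambda|<\rho_m$, we find for every real $q\ge p$ that
\[
\sum_{\lambda\in\Lambda(T),\ |\lambda|<\rho_M}|\lambda|^q\le C\sum_{m\ge M}(m+1)^2N_{m+1}\rho_m^q.
\]
The right-hand side does not depend on $T$, and it is the tail of a convergent series because $s^{4q}e^h<1$.
Hence
\begin{equation}
\label{eq:tail}
R_q(\epsilon):=\sup_T\sum_{\lambda\in\Lambda(T),\ |\lambda|<\epsilon}|\lambda|^q\longrightarrow0\quad\text{as }\epsilon\to0.
\end{equation}

(i) Take $q=p$ and $T=\Lf$ in \eqref{eq:tail}; only finitely many eigenvalues are omitted from the sum.

(ii) Let $\epsilon>0$ be different from all $|\lambda_j(f)|$.
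By Lemma \ref{lem:approx} and (II),
\[
\sum_{\lambda\in\Lambda(T_n),\ |\lambda|\ge\epsilon}\lambda^q\longrightarrow\sum_{\lambda\in\Lambda(\Lf),\ |\lambda|\ge\epsilon}\lambda^q\quad\text{as }n\to\infty.
\]
By Lemma \ref{lem:matrix}, the full sum $\sum_{\lambda\in\Lambda(T_n)}\lambda^q$ tends to $Z_q(f)$.
It follows that $|Z_q(f)-\sum_j\lambda_j(f)^q|\le2R_q(\epsilon)$.
Letting $\epsilon\to0$ gives \eqref{eq:trace}.

(iii) The integer $k_0$ exists by (i) and (ii).
For $|w|<1$ we have $E(w,k_0)=\exp(-\sum_{q>k_0}w^q/q)$, which is $1+O(|w|^{k_0+1})$ as $w\to0$.
Since $\sum_j|\lambda_j(f)|^{k_0+1}<\infty$, the product in \eqref{eq:product} converges locally uniformly on $\C$.
For small $|z|$, absolute convergence allows us to interchange the sums over $j$ and $q$, so the product equals
\[
\exp\Bigg(-\sum_{q>k_0}\frac{z^q}{q}\sum_{j=1}^\infty\lambda_j(f)^q\Bigg)=\exp\Bigg(-\sum_{q>k_0}\frac{z^q}{q}Z_q(f)\Bigg).
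\]
This proves \eqref{eq:product}.
\end{proof}

\appendix
\section{Optimality of the exponent}
\label{app:sharp}

We show that Theorem \ref{thm:trace} fails on full shifts when the inequality \eqref{eq:p} is strictly reversed; we make no claim about the case of equality.
The construction is suggested by the role of self-overlaps of words in pattern counting \cite{GO}.

\begin{proposition}
\label{prop:sharp}
Suppose that all entries of $\mathbf{A}$ equal $1$, so that $e^h=N$.
If $r\in(0,1)$ and $p>0$ satisfy $r^{4p}N>1$, then there is a real-valued $f\in V$ with $\var_k(f)\le r^{k^2}$ for all $k\ge1$ and $\sum_j|\lambda_j(f)|^p=\infty$.
\end{proposition}
\begin{proof}
Choose an integer $\ell\ge1$ with $N^\ell r^{4p(\ell+1)}\ge1$.
For $n\ge1$, let $W_n$ be the set of the $N^{\ell n}$ words
\[
\underbrace{1\cdots1}_{\ell+2}\ 2v_1\ 2v_2\cdots2v_n\ 12,
\]
where $v_1,\dots,v_n$ are arbitrary words of length $\ell$.
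Each $u\in W_n$ has length $|u|=k_n:=(\ell+1)n+\ell+4$.
Put $W=\bigcup_nW_n$.
The cylinders $[u]$, $u\in W$, are pairwise disjoint, since the symbol after the block $v_n$ is $1$ in a word of $W_n$ and $2$ in a longer word of $W$.
Define a real-valued function $f$ by
\[
e^f=1+\sum_{u\in W}r^{4|u|^2}1_{[uu]}.
\]
The terms with $2|u|\le k$ belong to $L_k$, and the sum of the others takes values in $[0,r^{k^2}]$.
As $e^f\ge1$, we get $\var_k(f)\le\var_k(e^f)\le r^{k^2}$.

Let $u\in W_n$, $k=k_n$ and $\omega\in\SA$.
For $0<j<k$, the point $\sigma^j(u\omega)$ does not begin with $\ell+2$ ones, so $f$ vanishes there.
Consequently,
\[
(\Lf^k1_{[u]})(\omega)=e^{S_kf(u\omega)}=e^{f(u\omega)}=1+r^{4k^2}1_{[u]}(\omega).
\]
The differences $1_{[u]}-1_{[u']}$ with $u,u'\in W_n$ thus span a subspace of dimension $N^{\ell n}-1$ in the kernel of $\Lf^k-r^{4k^2}$.
This kernel is the direct sum of the eigenspaces of $\Lf$ for the $k$-th roots of $r^{4k^2}$, all of which have modulus $r^{4k}$.
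These moduli are distinct for distinct $n$, so
\[
\sum_{j=1}^\infty|\lambda_j(f)|^p\ge\sum_{n=1}^\infty(N^{\ell n}-1)\,r^{4pk_n}.
\]
By the choice of $\ell$, every term on the right is at least $r^{4p(\ell+4)}/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
V. Baladi and M. Tsujii,
Dynamical determinants and spectrum for hyperbolic diffeomorphisms,
\emph{Contemp. Math.}, \textbf{469} (2008), 29--68.

\bibitem{CT}
B. Carl and H. Triebel,
Inequalities between eigenvalues, entropy numbers, and related quantities of compact operators in Banach spaces,
\emph{Math. Ann.}, \textbf{251} (1980), 129--133.

\bibitem{GO}
L. J. Guibas and A. M. Odlyzko,
String overlaps, pattern matching, and nontransitive games,
\emph{J. Combin. Theory Ser. A}, \textbf{30} (1981), 183--208.

\bibitem{Hansmann}
M. Hansmann,
Eigenvalues of compactly perturbed operators via entropy numbers,
arXiv:1710.01633 (2017).

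\bibitem{Haydn}
N. T. A. Haydn,
Meromorphic extension of the zeta function for Axiom A flows,
\emph{Ergodic Theory Dynam. Systems}, \textbf{10} (1990), 347--360.

\bibitem{Hennion}
H. Hennion,
Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens,
\emph{Proc. Amer. Math. Soc.}, \textbf{118} (1993), 627--634.

\bibitem{Jezequel1}
M. J\'ez\'equel,
Local and global trace formulae for smooth hyperbolic diffeomorphisms,
\emph{J. Spectr. Theory}, \textbf{10} (2020), 185--249.

\bibitem{Jezequel2}
M. J\'ez\'equel,
Transfer operators for ultradifferentiable expanding maps of the circle,
arXiv:1906.04144 (2019).

\bibitem{Kato}
T. Kato,
\emph{Perturbation Theory for Linear Operators},
2nd edition, Springer, Berlin, 1976.

\bibitem{Nakagawa}
K. Nakagawa,
Compactness of transfer operators and spectral representation of Ruelle zeta functions for super-continuous functions,
arXiv:2006.01564 (2020).

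\bibitem{Pietsch}
A. Pietsch,
\emph{Eigenvalues and $s$-Numbers},
Cambridge University Press, Cambridge, 1987.

\bibitem{Pollicott}
M. Pollicott,
Meromorphic extensions of generalised zeta functions,
\emph{Invent. Math.}, \textbf{85} (1986), 147--164.

\bibitem{QS}
A. Quas and J. Siefken,
Ergodic optimization of super-continuous functions on shift spaces,
\emph{Ergodic Theory Dynam. Systems}, \textbf{32} (2012), 2071--2082.

\end{thebibliography}
\end{document}
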